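\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mcU}{\mathcal{U}}

\begin{document}

\title[A short proof of the obstruction to classification by TSI invariants]{A short proof of the dynamical obstruction to classification by TSI-group invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allison and Panagiotopoulos showed that a Polish group action whose unbalanced graph is generically semi-connected is generically ergodic against all actions of Polish groups with a two-sided invariant metric (TSI). We give a short proof of their theorem in full generality. It uses no ordinals, no change of topology, and no information about the Borel complexity of orbits. We attach to each homomorphism a single map into a Banach space. Semi-connectedness makes this map norm continuous on a comeager set, and a Cauchy sequence in the TSI group finishes the argument.
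\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classification by TSI-group invariants}
To classify a family of mathematical objects is to assign complete invariants to them, and in many cases these invariants are orbits of a Polish group action. The kind of group that acts is then a measure of how complicated the invariants are. Cohomology classes, for example, are orbits of abelian groups. Abelian Polish groups belong, along with the compact and the countable discrete ones, to the class of {\bf TSI} groups: those Polish groups whose topology comes from a metric invariant under both left and right translations. This note is about how one proves that invariants coming from TSI groups cannot suffice.

\subsection{Dynamical obstructions}
Let $E$ and $F$ be equivalence relations on Polish spaces $X$ and $Y$. A map $f\colon X\to Y$ is a {\bf homomorphism} from $E$ to $F$ if $xEx'$ implies $f(x)Ff(x')$, and a {\bf reduction} if the converse holds too. We call $E$ {\bf generically $F$-ergodic} if each Baire-measurable homomorphism from $E$ to $F$ sends some comeager set into one $F$-class. When the classes of $E$ are meager, this rules out a Borel reduction.

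For several classes of groups there is a dynamical condition on an action which prevents its orbit equivalence relation from being Borel reducible to that of any action of a group in the class. For non-Archimedean groups this is Hjorth's turbulence \cite{Hjo00}. For groups with a complete left-invariant metric (CLI), a condition was found by Lupini and Panagiotopoulos \cite{LP18}. The condition for TSI groups, \emph{unbalancedness}, is due to Allison and Panagiotopoulos \cite{AP21}. They used it to extend results of Clemens--Coskey \cite{CC22} and Allison \cite{All20} on the $\mathbb{Z}$-jump of $E_0$, and they applied it to Hermitian line bundles and continuous-trace $C^*$-algebras.

\subsection{Definitions and main results}
Let $G$ be a Polish group. By a {\bf Polish $G$-space} we mean a nonempty Polish space $X$ on which $G$ acts continuously. The orbit of $x$ is denoted by $[x]$, and the orbit equivalence relation by $E^G_X$. The next two definitions come from \cite{AP21}.

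\begin{definition}\label{D:arrow}
For points $x,y$ of a Polish $G$-space $X$, the notation $x\leftrightsquigarrow y$ means the following. Whenever $V$ is an open neighborhood of $1_G$ and $U\subseteq X$ is an open set meeting $[x]\cup[y]$, there are $a\in[x]\cap U$ and $b\in[y]\cap U$ with
\[b\in\overline{Va}\quad\text{and}\quad a\in\overline{Vb}.\]
\end{definition}

This relation is symmetric and depends only on the two orbits, so it defines a graph $(X/G,\leftrightsquigarrow)$, the {\bf unbalanced graph}. Adjacent orbits meet the same open sets, and hence have the same closure.

\begin{definition}
The unbalanced graph is {\bf generically semi-connected} if each invariant comeager $Z\subseteq X$ contains a comeager set $D$ such that any $x,y\in D$ are joined by a finite path $x=x_0\leftrightsquigarrow\cdots\leftrightsquigarrow x_n=y$ with all $x_i\in Z$. If in addition every orbit is meager, then $X$ is {\bf generically unbalanced}.
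\end{definition}

We give a new proof of the following results, which are Theorem 1.3 and Corollary 1.4 of \cite{AP21}.

\begin{theorem}[Allison--Panagiotopoulos]\label{Th:main}
Let $X$ be a Polish $G$-space whose unbalanced graph is generically semi-connected. Then $E^G_X$ is generically $E^H_Y$-ergodic for every TSI Polish group $H$ and every Polish $H$-space $Y$.
\end{theorem}

\begin{corollary}\label{Cor:main}
If $X$ is generically unbalanced, then $E^G_X$ is not Borel reducible to $E^H_Y$ for any TSI Polish group $H$ and Polish $H$-space $Y$.
\end{corollary}

The proof in \cite{AP21} starts by using Hjorth's orbit continuity lemma to show that a homomorphism $f$ generically preserves $\leftrightsquigarrow$. It then has three further stages:
\begin{enumerate}
\item back-and-forth relations $\sim^\alpha_V$ are defined for all $\alpha<\omega_1$, and a transfinite induction connects them to Vaught transforms of $\mathbf{\Pi}^0_\alpha$ sets;
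\item a second transfinite induction, which changes the topology of $Y$ at each step, gives $f(x)\sim^\alpha_H f(y)$ for generic $x,y$;
\item a decomposition theorem of Becker and Kechris, together with $\mathbf{\Sigma}^1_1$-boundedness, bounds the Borel rank of the orbit of $f(x)$ for generic $x$.
\end{enumerate}
The only other proof we know of is the one contained in the later extension to $\alpha$-balanced groups \cite{AP24}, which its authors describe as a transfinite change of topology argument along the same lines. We do not treat that extension here.

Our proof keeps orbit continuity, which we prove from scratch, and needs none of (1)--(3). For each $x\in X$ and each basic open $U\subseteq X$, we consider the elements of $H$ that carry $f(x)$ into the image of $[x]\cap U$. The distance functions to these subsets of $H$ make up a vector $\Phi(x)$ in an $\ell^\infty$ space on which $H$ acts isometrically. The closure of the orbit of $\Phi(x)$ is separable, and generically it does not change along edges of the unbalanced graph. So $\Phi$ has separable range on a comeager set, and is therefore norm continuous on a comeager set. Norm continuity lets us move $f(y)$ towards $f(x)$ by steps of summable length in $H$. The reason that one invariant is enough is that it is built from open subsets of $X$, rather than of $Y$. The neighborhoods in which $\Phi$ varies little are then among the very sets that $\Phi$ keeps track of, and nothing has to be refined.

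Several ingredients have precedents. Lemma \ref{L:orbit} is a sequential form of \cite[Lemma 3.17]{Hjo00}; see also \cite{LP18} and \cite[Lemma 3.2]{AP21}. Proposition \ref{P:edge} is the counterpart of \cite[Theorem 3.1 and Lemma 5.1]{AP21}. Coding a point by a sequence of subsets of the group, or of Lipschitz functions on it, is the idea behind the universal actions of Becker--Kechris \cite[Section 2.6]{BK96} and Hjorth \cite{Hjo99}. The final iteration is modeled on the proof of Banach's open mapping theorem. Similar Cauchy sequences occur in the study of CLI groups \cite{Bec98,LP18}, and in particular in Hjorth's theorem that their orbit equivalence relations are pinned; see \cite[Theorem 79]{Kan06}.

\subsection{Structure of the paper}
Section \ref{S:orbit} lists the classical facts that we use and proves orbit continuity. In Section \ref{S:return} we define $\Phi$ and follow it along the edges of the unbalanced graph. Section \ref{S:TSI} contains the Cauchy sequence argument and the proofs of Theorem \ref{Th:main} and Corollary \ref{Cor:main}.

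\section{Definable homomorphisms and orbit continuity}\label{S:orbit}

For the rest of the paper, fix a Polish $G$-space $X$, a Polish $H$-space $Y$, and a Baire-measurable homomorphism $f$ from $E^G_X$ to $E^H_Y$. The goal of this section is the next lemma, in which $H$ may be any Polish group.

\begin{lemma}[Orbit continuity]\label{L:orbit}
There is a dense $G_\delta$ set $C\subseteq X$ such that $f\upharpoonright C$ is continuous and the following holds. If $z_n\to z$ and $v_n\to 1_G$, and all the points $z$, $z_n$, $v_nz_n$ lie in $C$, then there are $h_n\to 1_H$ with $f(v_nz_n)=h_nf(z_n)$.
\end{lemma}

Here and below we rely only on the Baire category theorem and on four classical facts.
\begin{itemize}
\item[(F1)] Analytic subsets of a Polish space have the Baire property \cite[21.6]{Kec95}.
\item[(F2)] A Baire-measurable map from a Polish space to a separable metric space has a continuous restriction to some dense $G_\delta$ set \cite[8.38]{Kec95}. Extending by a constant, we may also apply this to a map defined only on a comeager set.
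\item[(F3)] (Kuratowski--Ulam) If $\Omega\subseteq G\times X$ is comeager, then $\{g\mid (g,x)\in\Omega\}$ is comeager in $G$ for comeager many $x\in X$ \cite[8.41]{Kec95}.
\item[(F4)] A compatible two-sided invariant metric on a Polish group is complete \cite{Kle52}.
\end{itemize}
The {\bf Vaught transform} of $A\subseteq X$ is the invariant set
\[A^*:=\{x\in X\mid gx\in A\text{ for comeager many }g\in G\}.\]
Since $(g,x)\mapsto(g,gx)$ is a homeomorphism of $G\times X$, if $A$ is comeager then so is $\{(g,x)\mid gx\in A\}$, and by (F3) so is $A^*$. Note also that, given countably many points of $A^*$, comeager many $g\in G$ move all of them into $A$.

\begin{proof}[Proof of Lemma \ref{L:orbit}]
By (F2), $f$ is continuous on some dense $G_\delta$ set $C_0$. Then $\Omega_0:=\{(g,x)\mid x,gx\in C_0\}$ is a dense $G_\delta$ subset of $G\times X$. As $f$ is a homomorphism, the sets
\[T(g,x):=\{h\in H\mid hf(x)=f(gx)\}\]
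are nonempty. For each $W$ in a countable basis of $H$, the set
\[P_W:=\{(g,x)\in\Omega_0\mid T(g,x)\cap W\neq\emptyset\}\]
is the projection of a Borel set, so by (F1) it differs from an open set by a meager set. Removing these meager sets from $\Omega_0$ leaves a comeager set $\Omega$ in which every $P_W\cap\Omega$ is relatively open. Thus, if $(g_n,x_n)\to(g,x)$ in $\Omega$ and $h\in T(g,x)$, then each neighborhood of $h$ meets $T(g_n,x_n)$ for all large $n$. In other words,
\begin{equation}\label{eq:lift}
h=\lim_n k_n\quad\text{for some }k_n\in T(g_n,x_n).
\end{equation}

Use (F3) to find a dense $G_\delta$ set $C\subseteq C_0$ such that $\{g\mid(g,x)\in\Omega\}$ is comeager for all $x\in C$. Let $z,z_n,v_n$ be as in the statement. Intersecting countably many comeager subsets of $G$, we find one $g$ such that
\[(g,z),\quad (gv_n,z_n),\quad (g,v_nz_n)\]
belong to $\Omega$ for all $n$. Both sequences converge to $(g,z)$. Fix $h\in T(g,z)$. By \eqref{eq:lift} there are $k_n\to h$ and $l_n\to h$ with
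\[k_nf(z_n)=f(gv_nz_n)=l_nf(v_nz_n).\]
The elements $h_n:=l_n^{-1}k_n$ are as required.
\end{proof}

\section{Return sets and the unbalanced graph}\label{S:return}

From now on $H$ is TSI. In this section we attach to each orbit of $X$ a separable subset of a Banach space, and we show that generically it is the same for adjacent orbits.

Fix a compatible two-sided invariant metric $d$ on $H$. Replacing it by $\min(d,1)$, we assume that $d\leq 1$, and we put $d(k,\emptyset):=1$. Fix also a countable basis $\mcU$ of $X$ and a set $C$ as in Lemma \ref{L:orbit}. Let $M$ be the space of all bounded functions $\mcU\times H\to\mathbb{R}$, with the supremum norm. The group $H$ acts on $M$ by isometries:
\[(h\varphi)(U,k):=\varphi(U,kh).\]

\begin{definition}
The {\bf return set} of $x\in X$ to $U\in\mcU$ is
\[R_U(x):=\{h\in H\mid hf(x)=f(z)\text{ for some }z\in[x]\cap U\cap C\}.\]
Define $\Phi\colon X\to M$ by
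\[\Phi(x)(U,k):=d(k,R_U(x)),\]
and let $O(x)$ be the norm closure of the orbit $H\Phi(x)$.
\end{definition}

\begin{proposition}\label{P:edge}
There is an invariant comeager set $Z\subseteq X$ such that $O(x)=O(y)$ whenever $x,y\in Z$ and $x\leftrightsquigarrow y$.
\end{proposition}

The proof uses three simple properties of $\Phi$.

\begin{lemma}\label{L:Phi}
The map $\Phi$ satisfies the following.
\begin{enumerate}
\item If $x'\in[x]$ and $f(x')=hf(x)$, then $\Phi(x')=h\Phi(x)$. Hence $\Phi$ maps $[x]$ into $H\Phi(x)$.
\item For all $x\in X$ and $h,h'\in H$ we have $\|h\Phi(x)-h'\Phi(x)\|\leq d(h,h')$. Hence $O(x)$ is separable.
\item There is a comeager $B\subseteq C$ such that, for every $\varphi\in M$, the restriction of $x\mapsto\|\Phi(x)-\varphi\|$ to $B$ is lower semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $R_U(x')=R_U(x)h^{-1}$, so $d(k,R_U(x'))=d(kh,R_U(x))$ by right invariance.

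For (2), the distance to a set is a $1$-Lipschitz function, so left invariance gives
\[|d(kh,R_U(x))-d(kh',R_U(x))|\leq d(kh,kh')=d(h,h').\]

For (3), let $U\in\mcU$, $k\in H$ and $0<t\leq1$. The set $\{x\in C\mid\Phi(x)(U,k)<t\}$ is analytic, being the projection of the Borel set
\[\{(x,g,h)\in C\times G\times H\mid gx\in U\cap C,\ hf(x)=f(gx),\ d(k,h)<t\}.\]
By (F1) and (F2) there is a comeager $B\subseteq C$ on which $x\mapsto\Phi(x)(U,k)$ is continuous for all $U\in\mcU$ and all $k$ in a countable dense subset of $H$. As $\Phi(x)(U,k)$ is $1$-Lipschitz in $k$, taking uniform limits extends this to all $k\in H$. So on $B$ the function $x\mapsto\|\Phi(x)-\varphi\|$ is a supremum of continuous functions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:edge}]
Let $Z:=B^*$, with $B$ as in Lemma \ref{L:Phi}(3), and let $x,y\in Z$ satisfy $x\leftrightsquigarrow y$. Take decreasing bases $(U_n)$ and $(V_n)$ of open neighborhoods of $x$ and $1_G$. By Definition \ref{D:arrow} there are $a_n\in[x]\cap U_n$, $b_n\in[y]$, and $v_{n,m}\in V_n$ such that
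\[b_n=\lim_m v_{n,m}a_n.\]
The countably many points $x$, $a_n$, $b_n$, $v_{n,m}a_n$ lie in the invariant set $B^*$, so a single $g\in G$ moves all of them into $B$. By lower semicontinuity, for each $n$ we can choose $v_n$ among the $v_{n,m}$ so that
\[\|\Phi(gb_n)-\Phi(ga_n)\|\leq\|\Phi(gv_na_n)-\Phi(ga_n)\|+2^{-n}.\]
Lemma \ref{L:orbit}, applied to $ga_n\to gx$ and $gv_ng^{-1}\to1_G$, gives $h_n\to1_H$ with $f(gv_na_n)=h_nf(ga_n)$. By Lemma \ref{L:Phi}(1) and (2),
\[\|\Phi(gb_n)-\Phi(ga_n)\|\leq d(h_n,1_H)+2^{-n}\longrightarrow 0.\]
Here $\Phi(ga_n)\in H\Phi(x)$ and $\Phi(gb_n)\in H\Phi(y)$, so these two orbits are at distance zero. Since $H$ acts by isometries, each of them lies in the closure of the other, and $O(x)=O(y)$.
\end{proof}

\section{Norm continuity and generic ergodicity}\label{S:TSI}

In this section we show that norm continuity of $\Phi$ forces values of $f$ into a common orbit, and we deduce Theorem \ref{Th:main}.

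\begin{proposition}\label{P:cauchy}
Suppose that $A\subseteq C$ is comeager and that $\Phi\upharpoonright A$ is norm continuous. If $x\in A$, $y\in A^*$, and $x\in\overline{[y]}$, then $f(x)\in Hf(y)$.
\end{proposition}

\begin{proof}
Choose a decreasing neighborhood basis $(U_n)_{n\geq0}$ at $x$, with $U_n\in\mcU$, such that
\begin{equation}\label{eq:small}
\|\Phi(z)-\Phi(x)\|<2^{-n}\quad\text{for all }z\in U_n\cap A.
\end{equation}
Consider the following subsets of the return sets $R_{U_n}(y)$:
\[S_n:=\{h\in H\mid hf(y)=f(z)\text{ for some }z\in[y]\cap U_n\cap A\}.\]
They are nonempty, because $\{g\mid gy\in U_n\}$ is a nonempty open set and $y\in A^*$.

\begin{claim}
$S_n$ is dense in $R_{U_n}(y)$.
\end{claim}
\begin{proof}[Proof of Claim]
Suppose that $hf(y)=f(z)$ with $z\in[y]\cap U_n\cap C$. Since $z\in A^*$, there are $v_i\to1_G$ with $v_iz\in U_n\cap A$. Lemma \ref{L:orbit}, applied to the constant sequence $z$, gives $k_i\to1_H$ with $f(v_iz)=k_if(z)=k_ihf(y)$. So $k_ih\in S_n$ and $k_ih\to h$.
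\end{proof}

Let $h\in S_n$, say $hf(y)=f(z)$ with $z\in[y]\cap U_n\cap A$. Since $x\in U_{n+1}\cap C$, we have $1_H\in R_{U_{n+1}}(x)$, and so $\Phi(x)(U_{n+1},1_H)=0$. The claim, Lemma \ref{L:Phi}(1), and \eqref{eq:small} now give, in this order,
\[d(h,S_{n+1})=\Phi(y)(U_{n+1},h)=\Phi(z)(U_{n+1},1_H)<2^{-n}.\]
We can therefore choose $h_n\in S_n$ recursively with $d(h_n,h_{n+1})<2^{-n}$. By (F4) this sequence converges to some $h_\infty\in H$. Write $h_nf(y)=f(z_n)$ with $z_n\in U_n\cap A$. Then $z_n\to x$ inside $C$, where $f$ is continuous, so
\[h_\infty f(y)=\lim_n h_nf(y)=\lim_n f(z_n)=f(x).\qedhere\]
\end{proof}

It remains to combine the two propositions.

\begin{proof}[Proof of Theorem \ref{Th:main}]
Apply generic semi-connectedness to the set $Z$ of Proposition \ref{P:edge}, obtaining a comeager set $D$. Neither $O(x)$ nor $\overline{[x]}$ changes along an edge within $Z$, so both are constant on $D$. In particular, by Lemma \ref{L:Phi}(2), $\Phi$ maps $D$ into a single separable set $O\subseteq M$.

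Let $B$ be as in Lemma \ref{L:Phi}(3) and consider $\Phi\colon D\cap B\to O$. The preimage of a closed ball is relatively closed in the comeager set $D\cap B$, and so has the Baire property. Since $O$ is separable, each of its open subsets is a countable union of closed balls. Hence this map is Baire-measurable for the norm topology, and by (F2) it is norm continuous on some comeager $A\subseteq D\cap B$.

If $x,y\in A\cap A^*$, then $x\in\overline{[x]}=\overline{[y]}$, and Proposition \ref{P:cauchy} gives $f(x)\in Hf(y)$. So $f$ maps the comeager set $A\cap A^*$ into one $H$-orbit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
By Theorem \ref{Th:main}, a Borel reduction would send a comeager set into one $H$-orbit. That set would then be contained in one $G$-orbit, which is impossible as the orbits are meager.
\end{proof}

\begin{remark}
The argument shows what each hypothesis is for. Left invariance of $d$ enters only through Lemma \ref{L:Phi}(2), so Proposition \ref{P:cauchy} holds for any compatible complete right-invariant metric $d\leq 1$. Also, the condition $a\in\overline{Vb}$ of Definition \ref{D:arrow} was never used. Theorem \ref{Th:main} thus remains true if that condition is dropped and paths may traverse the resulting directed edges either way.
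\end{remark}

\end{document}
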